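\documentclass[onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Absence of Entanglement Sudden Death and Sudden Birth in
Semiconductor Microcavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the photons and excitons of a resonantly pumped, lossy
quantum-well microcavity at zero temperature, started from the vacuum, share
distillable entanglement at every positive time. The result holds for the
full master equation, without an excitation cutoff, for every nonzero pump,
coupling and nonlinearity. The sudden death and sudden birth reported for
this system therefore do not occur.
\end{abstract}

\maketitle

\section{Introduction}

Entanglement is the resource behind teleportation and many other quantum
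protocols, and its lifetime in an open system limits their use. In mixed
states it is usually detected by the partial transpose \cite{peres} and
measured by the negativity \cite{vidal} or, for two qubits, by the
concurrence \cite{wootters}. Every entangled two-qubit state is distillable
\cite{horodecki}. A state of a larger system is therefore distillable
whenever local projections reduce it to an entangled pair of qubits.

Yu and Eberly showed that vacuum noise can remove all entanglement in a
finite time \cite{yu}. This entanglement sudden death (ESD) has been observed
\cite{almeida} and is reviewed in Ref.~\cite{hegde}. The appearance of
entanglement after an interval of separability is called entanglement sudden
birth (ESB) \cite{lopez}. Abdel-Khalek, Barzanjeh and Eleuch \cite{abe}
reported both effects for a coherently pumped microcavity containing a
quantum well. Their evidence was numerical: they omitted the quantum jumps,
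kept at most three excitations, and plotted the concurrence for selected
parameters.

Related work does not decide whether these effects exist in the full model.
Vera \emph{et al.} found ESD numerically for a two-level quantum dot under
incoherent pumping \cite{vera}. Stationary entanglement has been calculated
for coupled Kerr cavities \cite{casteels} and for excitons and photons
assisted by a mechanical mode \cite{zuo}, and long-time entanglement has been
analyzed for quadratic dimers \cite{dimer}. The closest rigorous results show
that certain non-Gaussian states stay entangled under local Gaussian noise
\cite{sabapathy,filippov}, but there the modes do not interact. Entangled
states are dense in infinite dimensions \cite{clifton}, but this does not
determine the fate of a given trajectory.

Here we settle the question for the model of Ref.~\cite{abe}, with the jumps
included and with no cutoff or small parameter. If the cavity has any loss,
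the state is entangled and distillable at every time $t>0$. Without cavity
loss the same holds outside a closed set of times of measure zero. In neither
case is there an interval of separability. We know of no earlier all-time,
all-parameter result of this kind for driven, damped bosonic modes with a
Kerr interaction.

The proof examines the state at very large exciton number. After local
filtering, the exciton operator acts there as a copy of the photon operator.
The two outputs of a beam splitter are related in the same way, and it is
known that this converts nonclassicality into entanglement \cite{kim,asboth}.
A positive partial transpose would force the photon state in this tail to be
exactly coherent. We show that the equation of motion forbids this.

Section~\ref{model} gives the model. Section~\ref{evolution} derives and
bounds the evolution equations. Section~\ref{dynamics} proves the main
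theorem and finds the negativity for weak nonlinearity, and
Section~\ref{conclusion} concludes.

\section{Model}\label{model}

Let $a$ and $b$ be the bosonic annihilation operators of the photon and the
exciton, and let $N=a^\dagger a+b^\dagger b$. The pump, the cavity and the
exciton are resonant. In the rotating frame, with $\hbar=1$,
\begin{equation}
H=ig(a^\dagger b-b^\dagger a)+\alpha b^{\dagger2}b^2+i\eps(a^\dagger-a).
\end{equation}
The coupling $g$, the exciton interaction $\alpha$ and the pump $\eps$ are
positive. The reservoirs are at zero temperature, with loss rates
$\kappa,\gamma\ge0$. The master equation and initial state of
Ref.~\cite{abe} are
\begin{equation}\label{master}
\dot\rho=K\rho+\rho K^\dagger+2\kappa a\rho a^\dagger+\gamma b\rho b^\dagger,
\qquad K=-iH-\kappa a^\dagger a-\tfrac{\gamma}{2}b^\dagger b,
\qquad \rho(0)=|00\rangle\langle00|.
\end{equation}
We will also need the amplitude that the pump would build up in an empty
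cavity,
\begin{equation}
A(t)=\eps\int_0^te^{-\kappa s}\,ds,\qquad \dot A=\eps-\kappa A .
\end{equation}
We work on an arbitrary finite interval $[0,T]$. Constants denoted by $C$ may
depend on $T$, on the model parameters and on auxiliary quantities already
fixed.

\section{Evolution equations}\label{evolution}

\subsection{Quantum trajectories}

The operator $K_0=K-\eps(a^\dagger-a)$ conserves $N$. For complex $\tau$ with
$\im\tau\le0$, the norm of $e^{\tau K_0}$ on states with at most $l$ quanta is
at most $e^{C|\tau|l}$. Expand $\psi_\tau=e^{\tau K}|00\rangle$ in a Dyson
series in the pump. The term of order $l$ has at most $l$ quanta, and its norm
is at most
\begin{equation}\label{pump}
\bigl(2\eps|\tau|e^{C|\tau|}\bigr)^l/\sqrt{l!}\,.
\end{equation}
Thus $\psi_\tau$ is holomorphic for $\im\tau<0$ and continuous up to the real
axis. An inserted factor $a$ or $b$ costs at most $\sqrt l$. The usual
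trajectory expansion \cite{carmichael} of the solution of Eq.~\eqref{master}
therefore converges absolutely, even with exponential weights in $N$, and can
be differentiated term by term.

For a polynomial $F(p,v)$ define
\begin{equation}
\langle F|=\langle00|F(a,b),\qquad
\psi_\tau[F]=\langle F|\psi_\tau\rangle,\qquad
q_t(F)=\langle F|\rho(t)|F\rangle^{1/2}.
\end{equation}
For jumps $L_1,\dots,L_n\in\{a,b\}$ at times $0\le s_1\le\dots\le s_n\le t$,
the amplitude is
\begin{equation}
\mathcal A_L(F)=\langle F|e^{(t-s_n)K}L_n\cdots
e^{(s_2-s_1)K}L_1e^{s_1K}|00\rangle .
\end{equation}
If $n_a$ and $n_b$ count the two kinds of jump, then
\begin{equation}\label{traj}
q_t(F)^2=\sum_{n\ge0}\sum_L(2\kappa)^{n_a}\gamma^{n_b}
\int|\mathcal A_L(F)|^2\,ds_1\cdots ds_n\ \ge\ |\psi_t[F]|^2 .
\end{equation}
The commutation relations give $\langle F|K=\langle\tilde DF|$, where
\begin{equation}\label{D}
\tilde D=D-\eps p,\qquad
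D=(\eps-\kappa p+gv)\partial_p-(gp+\tfrac\gamma2v)\partial_v
-i\alpha v^2\partial_v^2 .
\end{equation}
Since $D$ does not raise the total degree, $e^{\tau D}F$ is again a
polynomial.

\subsection{Bessel polynomial basis}

Introduce the variable $\xi$ and the functions $\lambda$ and $\nu$ by
\begin{equation}
v=cp\,\xi,\qquad c=\frac{ig}{\alpha},\qquad
\lambda(p)=\frac{\eps}{p}-\kappa+\frac\gamma2,\qquad
\nu(p)=\frac{\lambda(p)}{i\alpha}.
\end{equation}
With $\partial_p$ now taken at fixed $\xi$, Eq.~\eqref{D} becomes
\begin{equation}\label{Dxi}
D=(\eps-\kappa p)\partial_p-i\alpha B+gc\,(p\,\xi\partial_p-\xi^2\partial_\xi),
\qquad B=\xi^2\partial_\xi^2+(\nu\xi-1)\partial_\xi .
\end{equation}

At time $s\in(0,T]$ we write $u=p-A(s)$ and
$\lambda_s=\lambda(A(s))=\dot A/A+\gamma/2$. Note that
$\lambda_s\ge\lambda_T>0$. We restrict $p$ to the disc
$|u|\le d_s=c_0A(s)^2$, where $c_0>0$ satisfies $c_0A(T)\le\frac12$ and
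$2\eps c_0\le\min(\alpha/4,\lambda_T/2)$. On this disc
$|\lambda(p)-\lambda_s|\le2\eps c_0$. Hence $|\nu(p)|$, $\lambda_s$ and
$1/A(s)$ are comparable, and $\nu(p)$ lies in
\[
\Omega=\{\nu:\ |\re\nu|\le\tfrac14,\ \ \im\nu\le-\lambda_T/(2\alpha)\}.
\]
There is a constant $c_1\in(0,1]$ such that
\begin{equation}\label{denom}
|j+\nu|\ge c_1(|j|+2+|\nu|)\qquad(j\in\mathbb Z,\ \nu\in\Omega).
\end{equation}

The eigenfunctions of $B$ are the generalized Bessel polynomials
\cite{krall}. In terms of the rising factorial $(x)_j$,
\begin{equation}\label{yk}
y_k=\sum_{j=0}^k\frac{(-k)_j(k+\nu-1)_j}{j!}\,\xi^j,\qquad
By_k=\Lambda_ky_k,\qquad\Lambda_k=k(k+\nu-1).
\end{equation}
They obey the known recurrence and inversion formulas \cite{krall,wolfram}
\begin{align}
\xi y_k&=\frac{(k+\nu-1)(y_k-y_{k+1})}{(2k+\nu-1)(2k+\nu)}
+\frac{k\,(y_{k-1}-y_k)}{(2k+\nu-2)(2k+\nu-1)},\label{rec}\\
\xi^n&=\sum_{k=0}^n(-1)^k\binom nk\frac{2k+\nu-1}{(k+\nu-1)_{n+1}}\,y_k .
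\label{inv}
\end{align}
Equation~\eqref{inv} follows by induction from
$(B-\Lambda_n)\xi^n=-n\xi^{n-1}$. Inserting it in Eq.~\eqref{yk} and using
the Chu--Vandermonde sum gives
\[
y_k(\xi;\nu+x)=\sum_{l=0}^k(-1)^{k-l}\binom kl
\frac{(k+\nu+x-1)_l\,(x)_{k-l}}{(l+\nu-1)_l\,(2l+\nu)_{k-l}}\,y_l(\xi;\nu).
\]
Differentiation at $x=0$ gives the matrix $\mathsf M$ defined by
$\partial_\nu y_k=\sum_{l\le k}\mathsf M_{lk}y_l$:
\begin{equation}\label{M}
\mathsf M_{kk}=\sum_{j=k-1}^{2k-2}\frac1{j+\nu},\qquad
\mathsf M_{lk}=\frac{(-1)^{k-l}(2l+\nu-1)}{(k-l)(k+l+\nu-1)}
\prod_{j=l}^{k-1}\frac{j+1}{j+\nu-1}\quad(l<k).
\end{equation}
We put $\tilde y_k=\sum_{l<k}\mathsf M_{lk}y_l$ and use the norms
\[
\Bigl|\sum_kf_ky_k\Bigr|_R=\sum_k|f_k|\,R^k(k+1)^{-1/2},\qquad
1\le R\le R_0=16/c_1^2 .
\]

\begin{lemma}\label{bessel}
The following hold uniformly for $\nu\in\Omega$ and $1\le R\le R_0$.

(a) $|\xi y_k|_R\le C|y_k|_R/(k+|\nu|)$, and the operators $\nu\xi$,
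$[B,\xi]$ and $\xi^2\partial_\xi$ are bounded.

(b) For every $\delta>0$, multiplication by $\xi^j$ has norm at most
$C_\delta\delta^j$.

(c) $|\mathsf M_{kk}|\le Ck/|\nu|$ and
$|\tilde y_k|_{R_0}\le k|y_k|_{R_0}/(4|\nu|)$. For bounded $\nu$ one also has
$|\tilde y_k|_R\le Ck^{3/4}|y_k|_R$.

(d) The monomials $\Theta_n=(\nu)_n\xi^n$ converge in $|\cdot|_1$, uniformly
for bounded $\nu$, to a series $\Theta$ whose $y_0$ coefficient is $1$.
Moreover $y_k=\sum_j\pi_{kj}\Theta_j$ with $\sum_j|\pi_{kj}|\le|y_k|_{R_0}$.
\end{lemma}

\begin{proof}
(a) The first bound follows from Eqs.~\eqref{denom} and \eqref{rec}. It
implies the others, because $|\Lambda_{k\pm1}-\Lambda_k|\le C(k+|\nu|)$ and
$[B,\xi]=2\xi^2\partial_\xi+\nu\xi-1$.

(b) In Eq.~\eqref{inv} the numerator $2k+\nu-1$ cancels one factor of the
denominator, so $|\xi^n|_R\le C^n/n!$. Let $\Pi$ project onto the $y_k$ with
$k\le k_0$. Choose $k_0$ so that $Y=\xi(1-\Pi)$ has norm at most $\delta$.
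For $k\le k_0$, $y_k$ is a polynomial in the bounded operators $\xi$ and
$\nu\xi$ with fixed coefficients. Hence $\|\xi^n\Pi\|\le C_{k_0}C^n/n!$. The
identity $\xi^j=Y^j+\sum_{n=1}^j\xi^n\Pi Y^{j-n}$ now gives
$\|\xi^j\|\le(1+C_{k_0}e^{C/\delta})\delta^j$.

(c) Equation~\eqref{denom} bounds $\mathsf M_{kk}$ and gives
$|\mathsf M_{lk}|\le c_1^{-1-(k-l)}k/|\nu|$ for $l<k$. Also
$|y_l|_{R_0}\le(2/R_0)^{k-l}|y_k|_{R_0}$. The second bound follows from
$c_1^{-1}\sum_{j\ge1}(c_1/8)^j\le1/7$.

For bounded $\nu$, put $x=(k+1)/(l+1)$. The product in Eq.~\eqref{M} is at
most $Cx^{9/4}$ in modulus, since $|j+\nu-1|\ge j-5/4$. Its prefactor is at
most $C/[x(k-l)]$, and $|y_l|_R\le x^{1/2}|y_k|_R$. Splitting the sum at
$l=k/2$ gives $\sum_{l<k}x^{7/4}/(k-l)\le Ck^{3/4}$.

(d) With $(\nu)_{-1}=1/(\nu-1)$, Eq.~\eqref{inv} reads
\[
\Theta_n=\sum_k(-1)^k\frac{(2k+\nu-1)(\nu)_{k-1}}{k!}\;
\frac{n(n-1)\cdots(n-k+1)}{(n+\nu)_k}\;y_k .
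\]
For bounded $\nu$ the first fraction is $O((k+1)^{-3/4})$. The second has
modulus at most $4/3$ and tends to $1$ as $n\to\infty$. Dominated convergence
proves the first claim. For $k\ge1$, Eqs.~\eqref{denom} and \eqref{yk} give
$|\pi_{kj}|\le c_1^{-j}\binom kj\binom{k+j-1}{j}$. Therefore
$\sum_j|\pi_{kj}|\le(2+4/c_1)^k\le(R_0/2)^k\le|y_k|_{R_0}$.
\end{proof}

The factor $(\nu)_n$ is familiar from the Drummond--Walls steady state of a
single Kerr mode \cite{drummond}. Here $\nu$ depends on the photon variable,
so this factor acts as a local filter on the photons. The limit $\Theta$
probes the state at infinite exciton number.

\subsection{Bounds on the evolution}

At time $s$, expand $F=\sum_{m,k}f_{mk}\,u^my_k(\xi;\nu(p))$ and set
\begin{equation}
\|F\|_{s,r,R}=\sum_{m,k}|f_{mk}|\,r^mR^k(k+1)^{-1/2},\qquad 0<r\le d_s/2 .
\end{equation}
Polynomials in $p$ and $v$ are dense in the resulting Banach space, by Taylor
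approximation in $u$.

We often use the following consequence of Cauchy's estimate. Suppose a vector-
or operator-valued function of $u$ is holomorphic and bounded by $C$ on
$|u|\le d_s$. Then the norms of its Taylor coefficients, weighted by $r^m$,
sum to at most $2C$. Without the constant term they sum to at most $2Cr/d_s$.
In particular, Lemma~\ref{bessel} carries over to the new norms at the cost of
a factor $2$.

Fix $t_0\in(0,T]$ and $\eta\in(0,\frac12]$, and write
$\|\cdot\|_s=\|\cdot\|_{s,r(s),R(s)}$, where
\[
r(s)=\eta d_s,\qquad
R(s)=\min\Bigl\{R_0,\ \max\bigl\{1,[A(t_0)/A(s)]^{1/4}\bigr\}\Bigr\}.
\]
Thus $R=R_0$ at early times, $R=1$ for $s\ge t_0$, and
$-\dot R/R\le\lambda_s/4$. Exponentials of $\tilde D$ are defined by the Dyson
series in the multiplication term $-\eps p$.

\begin{lemma}\label{bound}
For every sufficiently small $\eta$ there is a constant $C$ such that, for
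$0<s\le t\le T$,
\begin{equation}\label{realtime}
\|e^{(t-s)\tilde D}F\|_s\le C\|F\|_t,\qquad
|\mathcal A_L(F)|\le C^{n+1}\|F\|_t,\qquad q_t(F)\le C\|F\|_t .
\end{equation}
For $s$ in a compact subset of $(0,T]$ there is also a constant $C_1$ such
that
\begin{equation}\label{imagtime}
\|e^{-ih\tilde D}F\|_{s,r,1}\le e^{Ch}\|F\|_{s,r+C_1h,1}
\qquad(h\ge0,\ r+C_1h\le d_s/2).
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be a polynomial and $F_s=e^{(t-s)D}F$. Let $f^j(s,u)$ be the vector of
$y_k$ coefficients of $\xi^jF_s$. Equation~\eqref{Dxi} gives
\begin{equation}\label{coeff}
\begin{split}
-\partial_sf^j={}&\bigl[-\kappa u\partial_u-i\alpha k(k-1)\bigr]f^j
+\bigl[-k\lambda(p)+(\eps-\kappa p)\nu'(p)\mathsf M\bigr]f^j\\
&+gcp\,\partial_uf^{j+1}+gcp\,\nu'(p)\mathsf M\xi f^j+W_jf^0,
\end{split}
\end{equation}
where $W_j=i\alpha[B,\xi^j]-gc\,\xi^{j+2}\partial_\xi$. We estimate the effect
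of each term on $X_j=\|\xi^jF_s\|_s$. The first bracket is diagonal in $(m,k)$
with nonpositive real part, so it can be dropped.

For the second bracket, begin with $u=0$. There $(\eps-\kappa p)\nu'$ equals
$\dot\nu=i\eps\dot A/(\alpha A^2)$. Since $\im\mathsf M_{kk}\ge0$, we have
$\re(\dot\nu\mathsf M_{kk})\le0$. The off-diagonal part satisfies
\[
|\dot\nu|\,|\tilde y_k|_R/|y_k|_R\le k\lambda_s/2+C .
\]
For small $s$ this follows from Lemma~\ref{bessel}(c), because $R=R_0$ and
$|\dot\nu|\le2\lambda_s|\nu|$. For the remaining $s$, both $\nu$ and $\dot\nu$
are bounded, and the $k^{3/4}$ estimate applies.

On the whole disc $|u|\le d_s$, the same estimates bound column $k$ of the
second bracket by $C_2k\lambda_s|y_k|_R$, with $C_2$ independent of $\eta$.
Its $u$-dependent part thus adds at most $2C_2\eta k\lambda_s$ to the growth
rate of that column. The change of $R$ adds at most $k\lambda_s/4$. The total
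rate is at most
\[
\bigl(-1+\tfrac12+\tfrac14+2C_2\eta\bigr)k\lambda_s+C\le C
\qquad\text{if }\eta\le1/(8C_2).
\]

The operator $p\nu'\mathsf M\xi$ is bounded. Indeed $|p\nu'|\le C|\nu|$, while
Lemma~\ref{bessel}(a,c) gives $\|\mathsf M\xi\|\le C/|\nu|$. Writing $X_j'$ for
the derivative of the norm with respect to $r$, we obtain for almost every $s$
\begin{equation}\label{diffineq}
-\dot X_j\le CX_j-\dot rX_j'+2|gc|A\,X_{j+1}'+\|W_j\|X_0 .
\end{equation}

Choose $\delta=\eta c_0\dot A(T)/|gc|$, so that $2|gc|A\delta\le\dot r$, and
form $X=\sum_{j\ge0}\delta^{-j}X_j$. By Lemma~\ref{bessel}(b) this defines a
norm equivalent to $\|\cdot\|_s$, uniformly in $s$. We also have
$\sum_j\delta^{-j}\|W_j\|\le C$, because
\[
[B,\xi^j]=j\xi^{j-1}\bigl([B,\xi]+(j-1)\xi\bigr).
\]
Each $f^j$ has $O(j+1)$ components and is holomorphic on a larger disc, and
its norm decays faster than any exponential in $j$. We may therefore sum
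Eq.~\eqref{diffineq} with the weights $\delta^{-j}$. The terms containing
$X_j'$ have a nonpositive sum, which leaves $-\dot X\le CX$.

Thus $e^{(t-s)D}$ has norm at most $e^{C(t-s)}$ in the equivalent norms.
Multiplication by $p$ and by $v=cp\xi$ is bounded in them as well. This allows
us to sum the Dyson series in $-\eps p$ and to insert the jumps, each at the
cost of a constant factor. The pairing with the initial vacuum is evaluation
at $p=v=0$. It is obtained by letting $s\to0$ in $|F(A(s),0)|\le\|F\|_s$,
which holds when $R=R_0$ because $y_k(0)=1$. This proves the first two bounds
in Eq.~\eqref{realtime}, and Eq.~\eqref{traj} gives the third.

For Eq.~\eqref{imagtime}, write the coefficient equation of $-iD$ with the
center $A(s)$ held fixed. Its diagonal contains $-\alpha k(k-1)$. The terms
with $\partial_u$ have norm at most $C_1\partial_r\|F\|_{s,r,1}$, and are
compensated by shrinking $r$ at speed $C_1$. All other terms contribute
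$O(k+1)$ to the rate of column $k$. Since $-\alpha k(k-1)+C(k+1)$ is bounded
above, the estimate holds for $D$. The term $-\eps p$ is added as before.
\end{proof}

We extend $q_t$, $\psi_t$ and $\mathcal A_L$ to the completed spaces by
continuity. Equation~\eqref{traj} remains valid there. Since $t_0$ and $\eta$
can be arbitrarily small, for every small $r>0$ we have
\begin{equation}\label{anyr}
|\psi_t[F]|\le q_t(F)\le C_r\|F\|_{t,r,1},
\end{equation}
locally uniformly in $t>0$.

\section{Entanglement dynamics without an excitation cutoff}\label{dynamics}

\subsection{Partial transpose at large exciton number}

Take polynomials $f_1(p),f_2(p)$ and $w_1(v),w_2(v)$. Project $\rho(t)$ locally
onto the spans of the corresponding photon and exciton vectors. If the result
has a positive partial transpose, the Cauchy--Schwarz inequality for that
transpose gives
\begin{equation}\label{ppt}
|\langle f_1w_1|\rho(t)|f_2w_2\rangle|\le q_t(f_1w_2)\,q_t(f_2w_1).
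\end{equation}
This is a $2\times2$ minor condition of the kind used in
Refs.~\cite{shchukin,hillery,sabapathy}. Call a time $t$ \emph{exceptional} if
Eq.~\eqref{ppt} holds for all such polynomials. The exceptional times form a
closed set, which contains every time of separability. At any other time some
local projection of $\rho(t)$ is an entangled two-qubit state.

\begin{lemma}\label{tail}
If $t>0$ is exceptional, then $q_t(u^m\Theta)=0$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Write $\Theta_n=e_n(p)v^n$, where $e_n=(\nu(p))_n/(cp)^n$. By
Eq.~\eqref{anyr}, Eq.~\eqref{ppt} extends to $f_1,f_2$ holomorphic near
$A(t)$. Choose
\[
f_1=u^{m+1}e_n,\qquad f_2=u^me_n,\qquad w_1=v^n,\qquad
w_2=\bigl(nv/c-A(t)\bigr)v^n .
\]
Lemma~\ref{bessel}(d) gives
\[
\bigl(nv/c-A\bigr)\Theta_n=\frac{np}{n+\nu}\,\Theta_{n+1}-A\Theta_n
\ \longrightarrow\ u\Theta\qquad(n\to\infty).
\]
The numbers $x_m=q_t(u^m\Theta)$ therefore satisfy $x_{m+1}^2\le x_mx_{m+2}$
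for $m\ge0$. If $x_1>0$, this implies $x_0>0$ and $x_m\ge x_0(x_1/x_0)^m$. But
Eq.~\eqref{anyr} gives $x_m\le C_rr^m$ for every small $r$. Hence $x_1=0$, and
the same inequalities give $x_m=0$ for all $m\ge1$.
\end{proof}

\subsection{Tail of the no-jump state}

Define the functional $\omega_t[f]=\psi_t[f(u)\Theta]$. We say that a
functional has \emph{order at most $M$} if it annihilates $u^m$ for all $m>M$.
By Lemma~\ref{tail}, $\omega_t$ has order at most $0$ at an exceptional time.
This is the precise form of the statement that the photon state in the tail is
coherent.

We use two classical results.
\begin{itemize}
\item \emph{Boundary uniqueness} \cite{rudin}. A function holomorphic in a
half-disc and continuous on its closure vanishes identically if it vanishes on
a subset of the diameter of positive measure.
\item \emph{Wiman's theorem} \cite{boas}. An entire function of growth order
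less than $1/2$ that is bounded on a half-line is constant.
\end{itemize}

\begin{lemma}\label{infinite}
The times $t\in(0,T)$ at which $\omega_t$ has finite order form a set of
measure zero.
\end{lemma}

\begin{proof}
Suppose instead that, for some $M$, the order is at most $M$ on a set of
positive measure.

\emph{Step 1: complex times.} For $\tau=t-ih$ put $u=p-A(\tau)$ and
$\mu_n(\tau)[f]=\psi_\tau[f(u)\Theta_n]$. We have
$\psi_\tau[F]=\psi_t[e^{-ih\tilde D}F]$. Fix $t_1\in(0,T)$ and a small $r$.
Equations~\eqref{imagtime} and \eqref{anyr} and Lemma~\ref{bessel}(d) show
that $\mu_n(\tau)$ converges to a limit $\omega_\tau$, in the norm of
functionals on bounded holomorphic functions on $|u|<r$. The convergence is
uniform on a small closed lower half-disc centered at $t_1$.

Each $\omega_\tau[u^m]$ is thus holomorphic inside this half-disc and
continuous on it. Apply boundary uniqueness along a chain of overlapping
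half-discs. It follows that $\omega_\tau$ has order at most $M$ on all of
them, including those arbitrarily close to $0$.

\emph{Step 2: slow growth.} We show that, inside these half-discs,
\begin{equation}
E_\tau(z)=e^{-zA(\tau)}\langle00|e^{za}|\psi_\tau\rangle
=\sum_m\mu_0(\tau)[u^m]\,\frac{z^m}{m!}
\end{equation}
has growth order at most $1/3$. Put
$\ell_n=\nu'\sum_{j=0}^{n-1}(j+\nu)^{-1}=O(\log(n+1))$. Since
$B\Theta_n=n(n-1+\nu)(\Theta_n-\Theta_{n-1})$, Eq.~\eqref{Dxi} gives
\begin{align*}
\dot\mu_n[f]={}&-i\alpha n\,(\mu_n-\mu_{n-1})\bigl[(n-1+\nu)f\bigr]
+\mu_n\bigl[-\kappa uf'+\{(\eps-\kappa p)\ell_n-\eps p\}f\bigr]\\
&+gc\,\mu_{n+1}\Bigl[\frac{pf'+(p\ell_n-n)f}{n+\nu}\Bigr].
\end{align*}
For $n\ge1$, replace $f$ by $f/[i\alpha n(n-1+\nu)]$ and solve for
$\mu_{n-1}$:
\begin{equation}\label{down}
\mu_{n-1}=\mu_n+P_n\mu_n+(P_n'+Q_n)\mu_{n+1}.
\end{equation}
Here $P_n$ and $P_n'$ are of at most first order in $\partial_\tau$ and
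$u\partial_u$, with holomorphic coefficients of size $O(n^{-3/2})$. They do
not increase the order of a functional. The remaining operator has the form
$(Q_n\mu)[f]=\mu[\varphi_nf']$ with $\varphi_n=O(n^{-3})$. It increases the
order by at most one.

Take a closed disc $|\tau-\tau_1|\le2d$ inside a half-disc. For
$1\le\theta\le2$, let $\|\mu\|_\theta$ be the supremum of $|\mu(\tau)[f]|$ over
$|\tau-\tau_1|<(3-\theta)d$ and over $f$ bounded by $1$ on $|u|<\theta r$. By
Cauchy's estimate, a derivative costs $C/(\theta'-\theta)$ when we pass from
$\theta$ to $\theta'>\theta$.

Iterate Eq.~\eqref{down} until $\mu_0$ is expressed through $\mu_J$ and
$\mu_{J+1}$. The result is a sum of products of $P_n$, $P_n'$ and $Q_n$ with
strictly increasing indices, and each product occurs at most once. Consider
the products with $j_1$ factors $P$ or $P'$ and $j_2$ factors $Q$, and let
$j=j_1+j_2$. Dividing $[1,2]$ into $j$ equal steps bounds the cost of the
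derivatives by $(Cj)^j\le C'^{\,j}j_1!\,j_2!$. For $\sigma>1$,
\[
\sum_{n_1<\dots<n_l}(n_1\cdots n_l)^{-\sigma}\le C^l/l!^{\sigma},
\]
as follows from $\prod_n(1+xn^{-\sigma})\le e^{Cx^{1/\sigma}}$ at
$x=l^\sigma$. The norms of these products therefore sum to at most
$C^jj_1!^{-1/2}j_2!^{-2}$.

This bound is summable and independent of $J$. We may thus replace $\mu_J$ and
$\mu_{J+1}$ by $\omega$, with an error that vanishes as $J\to\infty$. On the
test function $u^m$ only products with $j_2\ge m-M$ then survive. Hence
$|\mu_0[u^m]|\le C^{m+1}/(m-M)!^2$ for $m\ge M$, which proves the claim.

\emph{Step 3: a bound on a half-line.} Let $|\tau|$ be small and $\im\tau<0$.
For $z_0\in\mathbb C$ define
\[
Z(s)=e^{\kappa s}[z_0+A(s)],\qquad
\chi(s)=e^{-\eps\int_0^sZ}\,e^{-A(s)a^\dagger}e^{Z(s)a}\psi_s .
\]
These vectors exist by Eq.~\eqref{pump}, and
$\dot\chi=(K_0+gZb-gAb^\dagger)\chi$. The amplitude
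$\langle00|\chi(\tau)\rangle$ equals $E_\tau(Z(\tau))$ times a nonzero factor
independent of $z_0$.

The function $\zeta(s)=[\int_0^s\sqrt{e^{\kappa x}A(x)}\,dx]^{2/3}$ extends
holomorphically to a neighborhood of $0$. It is real on the real axis, and
$\zeta'(0)>0$. Join $0$ to $\tau$ by the path
$\zeta(s(\theta))=\theta\zeta(\tau)$, $0<\theta\le1$. On this path
$\im s<0$ and $\theta s'=\zeta(s)/\zeta'(s)$. Consequently
\[
\im s'<0,\qquad s'=O(|\tau|),\qquad
s'^2e^{\kappa s}A=\tfrac94\,\theta\,\zeta(\tau)^3 .
\]

Let $z_0$ run over the half-line $z_0\zeta(\tau)^3>0$, $|z_0|\ge1$, and put
$S=|z_0e^{\kappa s}/A|^{1/2}$. By Eq.~\eqref{pump}, $S^N\chi\to|00\rangle$ as
$\theta\to0$. This vector evolves in $\theta$ with the generator
\[
\frac{S'}{S}N+s'K_0
+gs'\Bigl(\frac{z_0e^{\kappa s}}{S}\,b-AS\,b^\dagger\Bigr)
+\frac{gs'e^{\kappa s}A}{S}\,b .
\]
The third term is anti-Hermitian, because $s'z_0e^{\kappa s}/S$ and $s'AS$ have
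equal moduli and a positive product. The Kerr part of $s'K_0$ is dissipative,
because $\im s'<0$. Finally, $S'/S=-1/(2\theta)+O(|\tau|)$. The Hermitian part
of the generator is therefore at most $(-\frac12+C|\tau|)N+C|\tau|\le1$,
uniformly in $z_0$. Thus $|\langle00|\chi(\tau)\rangle|\le e$, and $E_\tau$ is
bounded on a half-line.

\emph{Step 4: contradiction.} By Wiman's theorem, $E_\tau$ is constant for all
$\tau$ in an open set. There $\psi_\tau[u^m]=0$ for every $m\ge1$.
Differentiating the cases $m=1,2$ with Eq.~\eqref{D} gives
$\psi_\tau[v]=\psi_\tau[uv]=0$. Differentiating $\psi_\tau[v]=0$ then gives
$gA(\tau)\psi_\tau[1]=0$. By analyticity, $\psi_\tau[1]$ vanishes in the whole
lower half-plane. This contradicts $\psi_0[1]=1$.
\end{proof}

\subsection{Absence of sudden death and sudden birth}

Lemmas~\ref{tail} and \ref{infinite} already exclude intervals of
separability. Cavity loss excludes single instants too, because the state at
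time $t$ contains trajectories with jumps at all earlier times.

\begin{theorem}\label{main}
Let $\rho(t)$ solve Eq.~\eqref{master} with $\alpha,g,\eps>0$ and
$\gamma\ge0$. If $\kappa>0$, then for every $t>0$ some local projection of
$\rho(t)$ is an entangled two-qubit state. In particular, $\rho(t)$ has
positive negativity and is distillable. If $\kappa=0$, the same holds outside
a closed set of times of measure zero.
\end{theorem}

\begin{proof}
Since $T$ is arbitrary, the last statement follows from Lemmas~\ref{tail} and
\ref{infinite}. Now let $\kappa>0$ and suppose that $t\in(0,T)$ is exceptional.
Take $t_0=t$ and $G=u\Theta$. Lemma~\ref{tail} gives $q_t(G)=0$.

\emph{Step 1: earlier times.} By Eq.~\eqref{realtime}, the amplitudes
$\mathcal A_L(G)$ are uniform limits of continuous functions of the jump
times. Equation~\eqref{traj} therefore shows that all amplitudes containing
only photon jumps vanish identically. Differentiation with respect to the time
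of a photon jump replaces $a$ by
\[
[a,K]=\eps-\kappa a+gb .
\]
This rule passes from polynomials to $G$, again by Eq.~\eqref{realtime}.
Induction on the number of factors $b$ shows that every $\mathcal A_L(G)$
vanishes, even if $\gamma=0$. Setting all jump times equal to $s\in(0,t)$, we
obtain
\begin{equation}\label{ideal}
\psi_s[FG_s]=0\quad\text{for every polynomial }F(p,v),\qquad
G_s=e^{(t-s)\tilde D}G .
\end{equation}

\emph{Step 2: $G_s\ne0$ for almost every $s$.} Let $\vartheta(s)$ be the
coefficient of $uy_0$ in $G_s$, that is, the $p$ derivative of its $y_0$
coefficient at $p=A(s)$. Approximate $G$ by polynomials and truncate the Dyson
series. The resulting approximations to $\vartheta$ are holomorphic in $s$. By
Lemma~\ref{bound} they converge locally uniformly on $(0,t]$, and also at the
points $s+ih$ with small $h\ge0$. So $\vartheta$ is continuous on $(0,t]$ and
has a continuous, holomorphic extension to upper half-discs along $(0,t)$.
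Lemma~\ref{bessel}(d) gives $\vartheta(t)=1$. By boundary uniqueness,
$\vartheta(s)\ne0$ almost everywhere.

\emph{Step 3: finite order at early times.} Take $s$ such that $R(s)=R_0$ and
$G_s\ne0$. By Lemma~\ref{bessel}(d), we can write
$G_s=\sum_j\phi_j(u)\Theta_j$ in the norm $\|\cdot\|_{s,r(s),1}$, with
$\sum_j\|\phi_j\|_{s,r(s),1}<\infty$. Let $l$ be the first index with
$\phi_l\not\equiv0$. Then
\[
\frac{(n+\nu)_l}{(\nu)_l}\,\Theta_nG_s
=\sum_{j\ge l}\frac{(\nu+l)_{j-l}}{(n+\nu+l)_{j-l}}\,\phi_j\Theta_{n+j}
\ \longrightarrow\ \phi_l\Theta\qquad(n\to\infty).
\]
Indeed, on $|u|\le d_s$ the fractions in the sum have modulus at most $1$, and
each one with $j>l$ tends uniformly to $0$.

The multiplier on the left is a limit of polynomials in $p$ and $v$.
Equation~\eqref{ideal} thus gives $\omega_s[f\phi_l]=0$ for every polynomial
$f(u)$. By Eq.~\eqref{anyr} this extends to every $f$ holomorphic near $0$. If
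$\phi_l$ vanishes to order $M$ at $0$, we may take $f=u^m/\phi_l$ for any
$m\ge M$. Hence $\omega_s$ has finite order for almost every small $s$, which
contradicts Lemma~\ref{infinite}.
\end{proof}

\subsection{Negativity for weak nonlinearity}

We finally compare with the curves of Ref.~\cite{abe}, which use
$\alpha=10^{-8}$. For $\alpha=0$ the exact solution $\rho_0(t)$ is a product of
coherent states. Its exciton amplitude $\beta(t)$ obeys
\[
\ddot\beta+(\kappa+\tfrac\gamma2)\dot\beta
+(g^2+\tfrac{\kappa\gamma}2)\beta=-g\eps,\qquad\beta(0)=\dot\beta(0)=0 .
\]
The energy of this damped oscillator about its equilibrium cannot increase, so
$|\beta|\le\beta_0=2\eps/g$. The trace norm of $[b^{\dagger2}b^2,\rho_0]$ is
twice the standard deviation of $b^{\dagger2}b^2$, namely
$2\beta^2\sqrt{4\beta^2+2}$. Duhamel's formula and the contractivity of the
evolution give
\begin{equation}\label{close}
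\|\rho(t)-\rho_0(t)\|_1\le2\alpha t\,\beta_0^2\sqrt{4\beta_0^2+2}\,.
\end{equation}

ESD was reported in Ref.~\cite{abe} for $g=0.1$, $\kappa=2\times10^{-4}$,
$\gamma=0$ and $\eps=0.02$ or $0.025$. For these values the exact state is
entangled at every $t>0$, yet it lies within $10^{-8}t$ of a product state. A
three-excitation cutoff cannot be trusted at this level, because it creates
entanglement by itself. A vector with nonzero components along $|30\rangle$ and
$|01\rangle$, and none along $|31\rangle$, is never a product.

The leading term of the negativity $\mathcal N=(\|\rho^{T_b}\|_1-1)/2$ is
found by ordinary perturbation theory. By Eq.~\eqref{pump}, $\rho$ is smooth in
$\alpha$ in the norm that sums the moduli of its Fock matrix elements. This
norm dominates $\|\rho^{T_b}\|_1$, so the first-order state determines
$\mathcal N$ up to $O(\alpha^2)$ on bounded time intervals.

After the coherent amplitudes are removed by local displacements, the
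first-order state is
$|00\rangle\langle00|+\alpha(|\Phi\rangle\langle00|+\text{h.c.})$. The vector
$\Phi$ contains one or two quanta, and its two-quantum part is
\[
-i\int_0^t\beta(s)^2\bigl[U_1(t-s)a^\dagger+U_2(t-s)b^\dagger\bigr]^2
|00\rangle\,ds,\qquad
\begin{pmatrix}U_1(t)\\U_2(t)\end{pmatrix}
=\exp\left[t\begin{pmatrix}-\kappa&g\\-g&-\gamma/2\end{pmatrix}\right]
\begin{pmatrix}0\\1\end{pmatrix}.
\]
On the orthogonal complement of $|00\rangle$, the partial transpose couples
only $|10\rangle$ and $|01\rangle$ to first order, with matrix element
$\alpha\langle11|\Phi\rangle$. Therefore
\begin{equation}\label{neg}
\mathcal N(t)=2\alpha\left|\int_0^t\beta(s)^2U_1(t-s)U_2(t-s)\,ds\right|
+O(\alpha^2).
\end{equation}
Without damping this becomes
\[
\mathcal N(t)=\frac{\alpha\eps^2}{g^3}
\left|\frac34-\frac43\cos gt+\frac7{12}\cos2gt+\frac{gt}4\sin2gt\right|
+O(\alpha^2).
\]
The expression inside the modulus changes sign repeatedly, and each sign change
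persists under weak damping. At these instants the negativity dips from order
$\alpha$ to $O(\alpha^2)$. For $\kappa>0$, Theorem~\ref{main} shows that it
does not reach zero.

\section{Conclusion}\label{conclusion}

We have shown that the full master equation of a resonantly pumped
quantum-well microcavity, started from the vacuum, admits neither sudden death
nor sudden birth of photon--exciton entanglement. In a lossy cavity the state
is distillable at every positive time, for all positive $\alpha$, $g$ and
$\eps$ and any exciton decay rate. For weak nonlinearity the negativity is
given by Eq.~\eqref{neg} and can have deep minima, but no interval on which it
vanishes.

The theorem gives no quantitative lower bound on the entanglement at these
minima. It also does not cover the limit $t\to\infty$, detuned pumping or
thermal reservoirs.

\begin{thebibliography}{99}
\bibitem{peres} A. Peres, Phys. Rev. Lett. \textbf{77}, 1413 (1996).
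\bibitem{vidal} G. Vidal and R. F. Werner, Phys. Rev. A \textbf{65}, 032314
(2002).
\bibitem{wootters} W. K. Wootters, Phys. Rev. Lett. \textbf{80}, 2245 (1998).
\bibitem{horodecki} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Rev.
Lett. \textbf{78}, 574 (1997).
\bibitem{yu} T. Yu and J. H. Eberly, Phys. Rev. Lett. \textbf{93}, 140404
(2004).
\bibitem{almeida} M. P. Almeida \emph{et al.}, Science \textbf{316}, 579
(2007).
\bibitem{hegde} A. S. Hegde and S. Xie, arXiv:2610.08710.
\bibitem{lopez} C. E. L\'opez, G. Romero, F. Lastra, E. Solano, and
J. C. Retamal, Phys. Rev. Lett. \textbf{101}, 080503 (2008).
\bibitem{abe} S. Abdel-Khalek, Sh. Barzanjeh, and H. Eleuch, arXiv:1104.3105.
\bibitem{vera} C. A. Vera, N. Quesada, H. Vinck-Posada, and
B. A. Rodr\'iguez, arXiv:0908.3422.
\bibitem{casteels} W. Casteels and C. Ciuti, Phys. Rev. A \textbf{95}, 013812
(2017).
\bibitem{zuo} X. Zuo, Z.-Y. Fan, H. Qian, and J. Li, arXiv:2312.02453.
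\bibitem{dimer} C. Yu, M. Tian, F.-X. Sun, and Q. He, arXiv:2608.29672.
\bibitem{sabapathy} K. K. Sabapathy, J. S. Ivan, and R. Simon, Phys. Rev.
Lett. \textbf{107}, 130501 (2011).
\bibitem{filippov} S. Filippov and A. Termanova, arXiv:2212.14745.
\bibitem{clifton} R. Clifton and H. Halvorson, Phys. Rev. A \textbf{61},
012108 (1999).
\bibitem{kim} M. S. Kim, W. Son, V. Bu\v{z}ek, and P. L. Knight, Phys. Rev. A
\textbf{65}, 032323 (2002).
\bibitem{asboth} J. K. Asb\'oth, J. Calsamiglia, and H. Ritsch, Phys. Rev.
Lett. \textbf{94}, 173602 (2005).
\bibitem{carmichael} H. J. Carmichael, \emph{An Open Systems Approach to
Quantum Optics} (Springer, 1993).
\bibitem{krall} H. L. Krall and O. Frink, Trans. Amer. Math. Soc.
\textbf{65}, 100 (1949).
\bibitem{wolfram} D. A. Wolfram, Bull. Aust. Math. Soc. \textbf{110}, 480
(2024).
\bibitem{drummond} P. D. Drummond and D. F. Walls, J. Phys. A \textbf{13},
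725 (1980).
\bibitem{shchukin} E. Shchukin and W. Vogel, Phys. Rev. Lett. \textbf{95},
230502 (2005).
\bibitem{hillery} M. Hillery and M. S. Zubairy, Phys. Rev. Lett. \textbf{96},
050503 (2006).
\bibitem{rudin} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed.
(McGraw-Hill, 1987), Chap.~17.
\bibitem{boas} R. P. Boas, \emph{Entire Functions} (Academic Press, 1954),
Chap.~3.
\end{thebibliography}

\end{document}
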